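\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dn}{\operatorname{dn}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\begin{document}

\title{\Large\bf Synchronized neutrino oscillations near the threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Neutrino oscillations in a uniform and isotropic gas stay synchronized only
if the self-interaction strength $\mu$ exceeds a threshold $\mu_0$. Formulas
for the threshold and for the final degree of coherence are known. We
determine how the final state is reached when $\mu$ is close to $\mu_0$.
The results follow from the full nonlinear equations of motion, with error
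bounds, for any mixing angle and for a class of continuous spectra that
includes the Gaussian and Lorentzian ones. At the threshold the coherence
decays as $t^{-3/2}$. Just above it, the gas first decoheres almost
completely. Coherence then returns in a train of pulses that reach twice its
final value. The pulses merge into an elliptic wave, whose envelope and phase
we find explicitly and uniformly for all later times. The spectrum and the
mixing angle enter only through two numbers. The relaxation time diverges as
$\ln[\mu_0/(\mu-\mu_0)]/(\mu-\mu_0)$, with a coefficient that we calculate.
\end{abstract}

\section{Introduction}

In the dense neutrino gases of supernovae and of the early Universe, forward
scattering of neutrinos on each other couples the flavour evolution of modes
of different energy. Its most elementary consequence is synchronization
\cite{Samuel,Pantaleone,Pastor}. If the gas is uniform and isotropic and the
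self-interaction strength $\mu$ is large, all modes oscillate with one
frequency and the oscillations are not washed out by the spread in energy.
Raffelt and Tamborra \cite{RT} found that this requires $\mu$ to exceed a
threshold $\mu_0$, and gave a formula for the coherence that survives above it.

Akhmedov and Mirizzi \cite{AM} rederived this formula by a time-averaging
procedure, assuming the late-time oscillations of the order parameter to be
small. They observed that, not far above the threshold, these oscillations
outlast the naive coherence time by orders of magnitude. They left open what
determines their amplitude and what determines the relaxation time.

Here we answer both questions for $\mu\to\mu_0$, where the relaxation time
diverges. We use no averaging and assume nothing about the late-time state.
Let $P_\perp$ be the transverse flavour polarization and $\kappa/\mu$ its
final value predicted in \cite{RT,AM}, so that $\kappa\propto\mu-\mu_0$. One
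might expect this value to be approached on the time scale $1/\kappa$. We show
that on this scale $\mu P_\perp/\kappa$ tends to zero instead. Coherence
reappears only at a time
$t_*\simeq(2\kappa)^{-1}\ln[\mu_0/(\mu-\mu_0)]$. From then on
$\mu P_\perp/\kappa$ oscillates between $1-\alpha(t)$ and $1+\alpha(t)$, where
\be
\bE(\alpha)-(1-\alpha^2)\bK(\alpha)=\frac{t_*}{t}
\label{eq:alpha}
\ee
and $\bK$, $\bE$ are the complete elliptic integrals of modulus $\alpha$.
The precise statements are eqs.~(\ref{eq:below}), (\ref{eq:universal}),
(\ref{eq:pulses}), (\ref{eq:main}) and (\ref{eq:trel}).

Section~\ref{sec:spin} fixes the notation and the assumptions. In
Section~\ref{sec:lax} the nonlinear problem is turned, without approximation,
into a linear Riemann--Hilbert problem. Section~\ref{sec:late} reviews earlier
work and contains our results, which are discussed in
Section~\ref{sec:summary}. Two technical derivations are placed in the
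Appendices.

\section{\label{sec:spin}The flavour spin formalism}

We study the two-flavour system of Refs.~\cite{RT,AM}. Each mode is labelled
by $\omega=\Delta m^2/2p$, and its flavour spin obeys
\be
\dot{\vec P}_\omega=(\omega\vec B+\mu\vec P)\times\vec P_\omega\,,\qquad
\vec P=\int d\omega\,\vec P_\omega\,,\qquad
\vec P_\omega(0)=g_\omega\vec n\,.
\label{eq:eom}
\ee
The spectrum is normalized to $\int g_\omega d\omega=1$. We choose the axes so
that $\vec B=(0,0,1)$ and $\vec n=(s_{20},0,-c_{20})$, where
$s_{20}=\sin2\theta_0$, $c_{20}=\cos2\theta_0$ and $0<\theta_0<\pi/2$.
A contraction argument in $L^1(d\omega)$ and the conservation of
$|\vec P_\omega|$ give a unique solution for all times. Since
$\vec B\cdot\vec P=-c_{20}$ is conserved, the coherence is measured by the
length $P_\perp$ of the component of $\vec P$ transverse to $\vec B$.

Let
\be
G(u)=\int d\omega\,\frac{g_\omega}{\omega-u}\,,\qquad \im u>0\,.
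\ee
We make two assumptions.
\begin{itemize}
\item[(i)] The spectrum is positive on the real axis, and it is analytic and
$O(|\omega|^{-2})$ in a strip around that axis.
\item[(ii)] The curve $G(\omega+i0)$ meets the ray $\arg G=\pi-2\theta_0$ at a
single value $\omega=\omega_c$, and does so transversally.
\end{itemize}
By (i), $G$ continues analytically to a slightly larger half-plane, in which
$G=-1/u+O(|u|^{-2}\ln|u|)$. For Gaussian and Lorentzian spectra of centre
$\omega_0$ and width $\sigma_\omega$, the ratio $\re G/\im G$ on the real axis
equals $-\operatorname{erfi}[(\omega-\omega_0)/\sqrt2\sigma_\omega]$ and
$-(\omega-\omega_0)/\sigma_\omega$, respectively. Both spectra therefore
satisfy (i) and (ii) for every $\theta_0$.

The self-consistency conditions of \cite{RT,AM} can be written as
\be
\mu G(u_*)=-e^{-2i\theta_0}\,,\qquad u_*=\omega_r+i\kappa\,.
\label{eq:root}
\ee
We use this only as the definition of $\omega_r$ and $\kappa$. Put
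$\mu_0=1/|G(\omega_c)|$. The image of the upper half-plane under $G$ is open
and bounded, and its boundary lies in $G(\mathbb R)\cup\{0\}$. By (ii) it
contains no point of the ray at a distance $1/\mu_0$ or more from the origin.
Hence eq.~(\ref{eq:root}) has no root with $\kappa\ge0$ for $\mu<\mu_0$, and
only the root $\omega_c$ for $\mu=\mu_0$. Transversality means that
$du_*/d\mu=-G/\mu G'$ is finite and not real there. The root is therefore
simple and crosses the real axis upwards:
\be
\kappa\simeq\kappa'(\mu_0)(\mu-\mu_0)\,,\qquad \kappa'(\mu_0)>0\,.
\ee

Our results involve $\kappa$ and one further number,
\be
b=\left(\frac{\mu|G'(u_*)|}{2s_{20}}\right)^{1/2}.
\ee
Above the threshold we also write
\be
\eps=2b\sqrt\kappa\,,\qquad \Lambda=\ln\frac1\eps\,,\qquad
t_*=\frac{\Lambda}{\kappa}\,,\qquad \tau=\kappa t\,.
\label{eq:scales}
\ee
For the Lorentzian spectrum, $\mu_0=\sigma_\omega/s_{20}$,
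$\kappa=s_{20}(\mu-\mu_0)$ and $\eps^2=2(1-\mu_0/\mu)$. For the Gaussian
spectrum with maximal mixing, $\mu_0=\sqrt{2/\pi}\,\sigma_\omega$,
$\kappa\simeq\frac\pi2(\mu-\mu_0)$ and $\eps^2\simeq2(\mu-\mu_0)/\mu_0$.

From now on $\mu$ is sufficiently close to $\mu_0$. The positive constants $C$
and $c$, and those implied by $O(\cdot)$ and $\asymp$, may depend on $g_\omega$
and $\theta_0$ but not on $\mu$ or $t$.

\section{\label{sec:lax}The formalism of the Lax matrix}

\subsection{The eigenvector of the initial state}

We go to the frame rotating around $\vec B$ with the frequency
$\omega_s=\omega_r-c_{20}\mu$, and set
\be
k=u-\omega_r\,,\qquad q=\mu(P_1+iP_2)\,,\qquad |q|=\mu P_\perp\,.
\ee
It follows from eq.~(\ref{eq:eom}) that the Lax matrix \cite{YTA,FR}
\be
L(k,t)=\sigma_3+\mu\int d\omega\,\frac{\vec P_\omega\cdot\vec\sigma}{u-\omega}
\ee
evolves as $L(k,t)=\Psi L(k,0)\Psi^{-1}$, where
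\be
i\dot\Psi=\frac12\mat{k}{\bar q}{q}{-k}\Psi\,,\qquad \Psi(k,0)=I\,.
\label{eq:ZS}
\ee
This is the Zakharov--Shabat system \cite{ZS}. We write
$f^*(k)=\overline{f(\bar k)}$, entry by entry for matrices. Then $\Psi$ is
entire in $k$, $\det\Psi=1$ and $\Psi=\sigma_2\Psi^*\sigma_2$.

With $z=\mu G$ we have $L(k,0)=(1+c_{20}z)\sigma_3-s_{20}z\sigma_1$. Its
eigenvalues are $\pm\ell$, and the eigenvector for $-\ell$ is $(m,1)^T$, where
\be
\ell^2=(1+e^{2i\theta_0}z)(1+e^{-2i\theta_0}z)\,,\qquad
m=\frac{s_{20}z}{1+c_{20}z+\ell}\,.
\ee
The second factor in $\ell^2$ has no zero for $\im k\ge0$, because $\im G>0$
there. We can therefore fix a small $d>0$ such that $k=i\kappa$ is the only
zero of $\ell^2$ with $\im k\ge-2d$. We draw a cut vertically downwards from it
and take the branch with $\ell\to1$ at infinity. The denominator of $m$ can
vanish only where $z=0$. For small $d$, the function $m$ is thus analytic and
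bounded in the cut half-plane, with $m=-s_{20}\mu/2k+O(|k|^{-2}\ln|k|)$.

At the branch point $m=i$. From $1/m-m=2(1+c_{20}z)/s_{20}z$ one gets
\be
\Big(\frac{m-i}{m+i}\Big)^2=\frac{1+e^{2i\theta_0}z}{1+e^{-2i\theta_0}z}\,,
\qquad\text{so that}\qquad
\frac{m-i}{m+i}=X(k)\sqrt{-\kappa-ik}\,.
\label{eq:local}
\ee
Here the root is the principal one, $X$ is analytic near $k=0$, and
$|X(i\kappa)|=b$. In particular, $m$ is uniformly H\"older continuous with
exponent $1/2$, apart from a discontinuity $O(|k-i\kappa|^{1/2})$ across the
cut. After reducing $d$ if necessary, $1+mm^*$ is bounded away from zero for
$|\im k|\le2d$.

\subsection{\label{sec:RH}An exact Riemann--Hilbert problem}

For real $k$ let $\Xi(k)=\ln(1+|m|^2)$. If $\kappa>0$, we replace $\Xi$ on
$(-\kappa,\kappa)$ by the linear interpolation of its end values. Define
\be
\delta(k)=\exp\Big[\frac1{2\pi i}\int\frac{\Xi(k')\,dk'}{k'-k}\Big]\,,\qquad
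\im k>0\,.
\ee
Like $\Xi$, this function is uniformly H\"older continuous with exponent $1/2$.
It tends to 1 at infinity and has $|\delta|^2=e^{\Xi}$ on the real axis.

We now build a matrix $V(k)$ of unit determinant from the initial data alone.
Let $r=0$ if $\kappa\le0$. If $\kappa>0$, let $r$ be a radius with
$2\kappa\le r\ll d$, to be chosen later. For $\im k>0$ and $|k|>r$ we set
\be
V=\mat1m01\mat10{-\rho}1\delta^{\sigma_3}\,,\qquad
\rho=\begin{cases} m^*/(1+mm^*)\,,& \im k<d\,,\\
-s_{20}\mu/2k\,,&\im k>d\,.\end{cases}
\label{eq:Vout}
\ee
For $\im k>0$ and $|k|<r$ we set
\be
V=V_0\,a^{\sigma_3}\mat1{\beta\sqrt{-\kappa-ik}}01,\qquad
V_0=\mat{1/2}{i}{i/2}{1}\delta_0^{\sigma_3}\,,
\label{eq:Vin}
\ee
where
\be
\delta_0=\sqrt2\,\frac{\delta(0)}{|\delta(0)|}\,,\qquad
a^2=\frac{X(k)}{X(i\kappa)}\,,\quad a(i\kappa)=1\,,\qquad
\beta=\frac{2iX(i\kappa)}{\delta_0^2}\,.
\ee
Note that $V_0\in SU(2)$ and $|\beta|=b$. By eq.~(\ref{eq:local}), the second
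column of (\ref{eq:Vin}) is proportional to $(m,1)^T$, as is that of
(\ref{eq:Vout}). Both expressions equal $V_0+O(\sqrt r)$ on $|k|=r$. In the
lower half-plane we put $V=\sigma_2V^*\sigma_2$. Finally, let
\be
M(k,t)=\Psi(k,t)\,V(k)\,e^{ikt\sigma_3/2}\,.
\ee

For fixed $t>0$ we claim that
\be
M\to I\quad(k\to\infty)\,,\qquad \bar q(t)=-2\lim_{k\to i\infty}kM_{12}\,.
\label{eq:recon}
\ee
The Volterra series for eq.~(\ref{eq:ZS}) and the Riemann--Lebesgue lemma give
$\Psi e^{ikt\sigma_3/2}\to I$ in the strip $|\im k|\le d$. For the first
column, the same limit holds in the whole upper half-plane. It remains to
consider $\psi=\Psi(m,1)^T$ for $\im k\ge d$. This is an eigenvector of
$L(k,t)$, and so
\be
\frac{\psi_1}{\psi_2}=-\frac{L_{12}}{L_{11}+\ell}\,,\qquad
\psi_2=\exp\Big[\frac{ikt}2-\frac i2\int_0^t q\,\frac{\psi_1}{\psi_2}\,dt'\Big].
\label{eq:weyl}
\ee
As $k\to\infty$ in this region, $L\to\sigma_3$ uniformly in time, and
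$kL_{12}\to\bar q$ along the imaginary axis. This proves (\ref{eq:recon}).

Because $\Psi$ is entire, the jumps $M_+=M_-J$ do not depend on the unknown
function $q$:
\be
J=e^{-ikt\sigma_3/2}\,V_-^{-1}V_+\,e^{ikt\sigma_3/2}\,.
\ee
Vertical contours are oriented upwards, with the $+$ side on the left. There is
no jump on the real axis for $|k|>r$, since $V\in SU(2)$ there. The other jumps
are the following ones and their mirror images in the lower half-plane.
\begin{itemize}
\item[(a)] For $\kappa>0$, on $k=i\kappa y$ with $0<y<1$,
\be
J=\mat1{W}01,\qquad W=\eps\sqrt{1-y}\;e^{y\tau}\,.
\label{eq:W}
\ee
We have removed the constant phase of $i\beta$ by a fixed rotation around
$\vec B$.
\item[(b)] On the real segment $(-r,r)$, $J=I+O(\sqrt r)$.
\item[(c)] On the upper half of the circle $|k|=r$, $J$ is lower triangular,
with diagonal entries $1+O(\sqrt r)$ and $J_{21}=O(\sqrt r)\,e^{ikt}$.
\item[(d)] On the cut of $m^*$, from $i\max(r,|\kappa|)$ to $id$, the only
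nonzero entry of $J-I$ is
$J_{21}=-\delta^2(\rho_+-\rho_-)e^{ikt}=O(|k|^{1/2})\,e^{ikt}$.
\item[(e)] On the line $\im k=d$, the only nonzero entry of $J-I$ is $J_{21}$.
It equals $e^{ikt}$ times a bounded function that is $O(|k|^{-2}\ln|k|)$ at
infinity.
\end{itemize}
Only (a) can become large, and it depends on the spectrum and on the mixing
angle only through $\eps$ and $\tau$.

We shall use the standard small-norm estimate \cite{DZ,DKMVZ}. Let a contour
consist of a bounded number of lines, segments and circular arcs. Let $Y$ be
analytic off it, tend to $I$ at infinity, and be bounded except for logarithmic
growth at finitely many points. If $Y_+=Y_-(I+w)$ with $w$ integrable and
$\|w\|_\infty$ small enough, then
\be
\lim_{k\to i\infty}k(Y-I)=-\frac1{2\pi i}\int w\,dk+O(\|w\|_2^2)=O(\|w\|_1)\,.
\label{eq:small}
\ee
This follows by iterating $Y_-=I+{\cal C}_-(Y_-w)$, where ${\cal C}_-$ is the
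Cauchy operator. Its $L^2$ norm is bounded in terms of the number of pieces of
the contour \cite{David}, so the estimate is uniform.

\section{\label{sec:late}Late-time regime near the threshold}

\subsection{Previous studies}

Eq.~(\ref{eq:root}) was obtained in \cite{RT} from a sudden approximation and
in \cite{AM} by averaging. Thresholds for Lorentzian spectra were recently
calculated from such conditions in \cite{MMGD}. These works concern the final
state, and study the approach to it mainly numerically.

Eq.~(\ref{eq:eom}) is integrable \cite{PBKY,FR} and also describes mean-field
BCS dynamics, where more is known. There the final state is read off from the
complex roots of $\ell^2$ \cite{YTA,YDGF}. Barankov and Levitov \cite{BL} and
Yuzbashyan and Dzero \cite{YD} found a continuous transition when a root
reaches the real axis. On the coherent side, linearization around the final
state gives oscillations that decay as $t^{-1/2}$ \cite{VK,YTA,YD}. On the
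other side it gives an exponential decay with a power-law prefactor \cite{YD}.
These laws refer to $t\to\infty$ at fixed coupling. They do not tell when the
linear regime begins near the transition, or what precedes it. To our
knowledge this nonlinear critical regime has not been derived before.

Our tools come from the theory of integrable wave equations. They are the
steepest descent method of Deift and Zhou \cite{DZ} and its extension to
modulated elliptic waves \cite{DVZ,DKMVZ}. Trains of logarithmically spaced
solitons at a wave front were discovered by Khruslov \cite{Khruslov}, and were
related to Laguerre polynomials in \cite{BM}. Determinants of the type
(\ref{eq:F}) below, and their elliptic asymptotics, occur for the soliton gas
of the modified KdV equation \cite{GGJMM}.

\subsection{At and below the threshold}

For $\kappa\le0$ only the jumps (d) and (e) are present. On the cut,
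$\rho_+-\rho_-=(m^*_+-m^*_-)/[(1+mm^*_+)(1+mm^*_-)]$. Eq.~(\ref{eq:local}) then
gives, at $k=iy$ and up to a constant phase,
\be
J_{21}=2b\sqrt{y-|\kappa|}\;e^{-yt}\,[1+O(\sqrt y)]\,.
\ee
Thus $\|J-I\|_\infty=O(t^{-1/2})$ and $\|J-I\|_2^2=O(t^{-2}e^{-2|\kappa|t})$,
while the lines (e) contribute $O(e^{-dt})$. Applying eq.~(\ref{eq:small}) to
$Y=M$, we obtain for large $t$
\be
\mu P_\perp=\frac{b}{\sqrt\pi}\,\frac{e^{-|\kappa|t}}{t^{3/2}}\,
\big[1+O(t^{-1/2}+|\kappa|^{1/2})\big]\,,\qquad \mu\le\mu_0\,.
\label{eq:below}
\ee
At the threshold the decay is a pure power law with exponent $3/2$.

\subsection{Above the threshold: a universal law}

Now let $\kappa>0$. For $1\ll t\le1/\kappa$ we take $r=2/t$. All the jumps are
then small, with total $L^1$ norm $O(t^{-3/2})$, and so
$\mu P_\perp=O(t^{-3/2})$. At $t=1/\kappa$ the coherence has dropped to
$O(\eps)$ times its predicted final value.

At later times the jump (a) must be treated exactly. Let $\zeta=k/\kappa$. We
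look for a matrix $N=\sigma_2N^*\sigma_2$, equal to $I$ at infinity, whose only
jumps are (\ref{eq:W}) on $\zeta=iy$, $\eps<y<1$, and its mirror image. The
columns of $N$ must satisfy
\be
N_2(\zeta)=\binom01+\frac1{2\pi}\int_\eps^1\frac{W(y)N_1(iy)}{iy-\zeta}\,dy\,.
\label{eq:N2}
\ee
Put $v=\sqrt{W/2\pi}$, and let $A$ be the operator on $L^2(\eps,1)$ with the
kernel
\be
A(y,y')=\frac{v(y)v(y')}{y+y'}\,.
\ee
It is positive and of trace class. Setting $\zeta=-iy$ in (\ref{eq:N2}) and
using the symmetry of $N$, we get a closed pair of equations. Its solution is
$vN_{11}=(1+A^2)^{-1}v$ and $vN_{21}=-iA(1+A^2)^{-1}v$. Hence $N$ exists, and
$-2\lim\zeta N_{12}$ equals
\be
F_\eps(\tau)=2\big\langle v,(1+A^2)^{-1}v\big\rangle
=4\,\frac{d}{d\tau}\arg\det(1+iA)\,.
\label{eq:F}
\ee
The second form follows from $dA/d\tau=\frac12|v\rangle\langle v|$.

In Appendix~A we show that $|N_1|\le1$ in the upper half-plane, that
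$N\in SU(2)$ on the real axis, and that $\|N\|\le C$ for $|\zeta|\ge3\tau$ when
$\tau\ge1$. Let $1\le\tau\le1/\eps$, choose $r=3\kappa\tau$, and put
$Y=MN^{-1}$. The jumps (b)--(e) are then conjugated by bounded matrices. They
stay uniformly small and have total $L^1$ norm $O(r^{3/2})$. Of (a) only the
part $0<y<\eps$ remains, on which $\|w\|=W|N_1|^2=O(\eps)$.
Eq.~(\ref{eq:small}) gives $\bar q=\kappa F_\eps+O(r^{3/2})$, that is
\be
\frac{\mu P_\perp(t)}{\kappa}=F_\eps(\kappa t)+O(\eps\tau^{3/2})\,,\qquad
1\le\tau\le1/\eps\,.
\label{eq:universal}
\ee
The error is a power of $\mu-\mu_0$ on every time interval of order $t_*$.
Since $0\le F_\eps\le2\|v\|^2=O(\eps e^\tau\tau^{-3/2})$, the left hand side
tends to zero as $\mu\to\mu_0$ at any fixed $\kappa t$. There is therefore no
nontrivial scaling function of $\kappa t$ alone.

\subsection{The revival pulses}

Write $D=\det(1+iA)=\sum_{n\ge0}i^nZ_n$. The Fredholm expansion and Cauchy's
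determinant formula give
\be
Z_n=\frac1{n!}\int_{[\eps,1]^n}\prod_{j}\frac{W(y_j)\,dy_j}{4\pi y_j}\,
\prod_{j<l}\Big(\frac{y_j-y_l}{y_j+y_l}\Big)^2 .
\ee
Let $n$ be fixed and $\tau\asymp\Lambda$. The region where some $y_j<1/2$ is
exponentially suppressed. In the rest we substitute $y_j=1-x_j/\tau$ and use
the Laguerre integral
\be
\frac1{n!}\int_{[0,\infty)^n}\prod_jx_j^{1/2}e^{-x_j}dx_j\prod_{j<l}(x_j-x_l)^2
=\prod_{j=0}^{n-1}j!\,\Gamma(j+\tfrac32)\,.
\ee
With the duplication formula for $\Gamma$ this yields
\be
\lambda_n\equiv\frac{Z_n}{Z_{n-1}}=
\frac{(2n-1)!}{\sqrt\pi}\,\frac{\eps e^\tau}{(4\tau)^{2n-1/2}}\,[1+O(1/\tau)]\,,
\qquad \frac{Z_n'}{Z_n}=n+O(1/\tau)\,.
\ee
For all $n$ we also have $0\le Z_n'\le nZ_n$. Moreover, $\lambda_n$ decreases
with $n$ by Newton's inequalities, because $Z_n$ are the elementary symmetric
functions of the eigenvalues of $A$.

Define $\tau_n$ as the large root of
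\be
\eps\,e^{\tau_n}=\frac{\sqrt\pi}{(2n-1)!}\,(4\tau_n)^{2n-1/2}\,,
\label{eq:taun}
\ee
so that $\tau_n=\Lambda+(2n-\frac12)\ln4\Lambda+\ln[\sqrt\pi/(2n-1)!]+o(1)$.
In the window $|\tau-\tau_n|\le\ln\Lambda+O(1)$, both $\lambda_{n+1}$ and (for
$n>1$) $1/\lambda_{n-1}$ are $O(1/\Lambda)$. The terms $n-1$ and $n$ then
dominate $D$ and $D'$, and the others are bounded by geometric series. Hence
\be
\frac{D'}{D}=\frac{n-1+in\lambda_n}{1+i\lambda_n}+O(1/\Lambda)\,,\qquad
F_\eps=2\sech(\ln\lambda_n)+O(1/\Lambda)\,.
\ee
Successive windows overlap, and before the first one
$F_\eps\le2\|v\|^2=O(1/\Lambda)$. From eq.~(\ref{eq:universal}) we conclude
that, for any fixed $n_0$,
\be
\frac{\mu P_\perp}{\kappa}=\sum_{n=1}^{n_0}\frac{2}{\cosh(\tau-\tau_n)}
+O(1/\Lambda)\,,\qquad 1\le\tau\le\tau_{n_0}+\ln\Lambda\,.
\label{eq:pulses}
\ee
Coherence thus returns at $t\simeq t_*$ in separate pulses of height
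$2\kappa/\mu$, and nearly vanishes between them.

\subsection{All later times and the relaxation time}

The left hand side of eq.~(\ref{eq:alpha}) increases from 0 to 1 on
$0\le\alpha\le1$. That equation therefore defines a decreasing function
$\alpha(t)$ for $t>t_*$. Let $\bK'$ and $\bE'$ be the elliptic integrals of
modulus $\sqrt{1-\alpha^2}$, and let $\Theta=\Omega+\Theta_0$ with
\be
\Omega=\tau(\bE'-\alpha^2\bK')\,,\qquad
\Theta_0=\frac1{2\bK}\int_\alpha^1
\frac{\ln(1-y)\,dy}{\sqrt{(1-y^2)(y^2-\alpha^2)}}\,.
\label{eq:Theta}
\ee
Fix any $\alpha_0<1$. In Appendix~B we prove that
\be
\frac{\mu P_\perp(t)}{\kappa}=
\frac{1-\alpha}{\dn\!\Big(\dfrac{(1+\alpha)\bK}{\pi}\,\Theta,\;
\dfrac{2\sqrt\alpha}{1+\alpha}\Big)}
+O\Big(\frac\alpha\Lambda+\eps\Big)\,,
\label{eq:main}
\ee
uniformly for all $t$ such that $\alpha(t)\le\alpha_0$. This range extends from
any fixed multiple of $t_*$ greater than one to $t=\infty$. The second argument
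of $\dn$ is its modulus, and the error constant depends on $\alpha_0$.

The leading term has period $2\pi$ in $\Theta$. It equals $1-\alpha$ at
$\Theta=0$ and $1+\alpha$ at $\Theta=\pi$. Legendre's relation gives
$d\Omega/dt=\pi\kappa/2\bK$, so the local period in time is $4\bK/\kappa$.
Eqs.~(\ref{eq:universal}) and (\ref{eq:main}) are both obtained for $q/\kappa$
itself. To the same accuracy, $\vec P_\perp$ therefore precesses around
$\vec B$ with the frequency $\omega_s$.

For $t\gg t_*$ the wave becomes harmonic:
\be
\frac{\mu P_\perp}{\kappa}=1-\alpha\cos\Theta
+O\Big(\alpha^2+\frac\alpha\Lambda+\eps\Big)\,,\qquad
\alpha\simeq2\sqrt{\frac{t_*}{\pi t}}\,.
\label{eq:tail}
\ee
The opposite limit provides a check. Putting $\Theta=(2n-1)\pi$ and expanding
formally in $1-\alpha$, one finds
$\tau-\Lambda=\nu[1+\ln(4\tau/\nu)]-\frac12\ln2$ with $\nu=2n-\frac12$. This is
the Stirling approximation to eq.~(\ref{eq:taun}), which was derived
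independently, and the constant term agrees.

For fixed $0<\eta<1$, define the relaxation time $t_{\rm rel}(\eta)$ as the
last time at which $|\mu P_\perp/\kappa-1|\ge\eta$. By eq.~(\ref{eq:main}) this
inequality never holds once $\alpha<\eta-C/\Lambda$. While
$\eta+C/\Lambda<\alpha\le\alpha_0$ it holds in every period, during which
$\alpha$ changes only by $O(1/\Lambda)$. Therefore
\be
t_{\rm rel}(\eta)=\frac{1+O(1/\Lambda)}{\bE(\eta)-(1-\eta^2)\bK(\eta)}\;
\frac{\ln[\mu_0/(\mu-\mu_0)]}{2\kappa'(\mu_0)\,(\mu-\mu_0)}\,.
\label{eq:trel}
\ee

\section{\label{sec:summary}Summary and discussion}

We have derived the time dependence of the flavour coherence of a uniform and
isotropic neutrino gas on both sides of the synchronization threshold. Below
it, coherence is lost on the time scale $1/|\kappa|$. Above it, the evolution
has three stages: decoherence, a revival in isolated pulses, and an elliptic
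wave of decreasing amplitude. The determinant law (\ref{eq:universal}) covers
the last two stages and the crossover between them, and eq.~(\ref{eq:main})
continues the description to arbitrarily late times.

The logarithm in the relaxation time has a simple interpretation. During the
first stage $\mu P_\perp$ falls to order $\kappa^{3/2}$. This remnant grows at
the rate $\kappa$ and must reach order $\kappa$ before the nonlinearity can act
on it. It has to gain a factor of order $\kappa^{-1/2}$, which takes a time
of about $t_*$.

Near the threshold, eqs.~(\ref{eq:alpha}) and (\ref{eq:trel}) answer the two
questions left open in \cite{AM}. They also show that the oscillations assumed
there to be small are at first as large as the mean value. In \cite{AM} these
oscillations were argued to survive for all times. We find that their envelope
does decay, although very slowly: a relative amplitude $\eta\ll1$ is reached
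only at $t\simeq4t_*/\pi\eta^2$. Eq.~(\ref{eq:tail}) joins the known
$t^{-1/2}$ law \cite{VK,YTA,YD} and supplies its coefficient, which is
enhanced by $\sqrt\Lambda$.

Our results have some limitations. The error $O(\eps)$ in eq.~(\ref{eq:main})
does not decrease with time, so we follow the decay of the envelope only down
to that level. The corrections to eqs.~(\ref{eq:pulses}) and (\ref{eq:main})
vanish only logarithmically as $\mu\to\mu_0$, whereas those to
eq.~(\ref{eq:universal}) vanish as a power. We have made no numerical
comparison. Assumption (i) excludes the box spectrum, whose edges give
additional slowly decaying terms. We have also not considered spectral
crossings or three flavours.

\appendix
\numberwithin{equation}{section}

\section{Bounds on the matrix $N$}

The function $\det N$ has no jumps and at most logarithmic singularities, so it
equals 1. With the symmetry of $N$ this gives $N\in SU(2)$ on the real axis.
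The jumps of $Ne^{-i\zeta\tau\sigma_3/2}$ do not depend on $\tau$. By
Liouville's theorem this matrix satisfies eq.~(\ref{eq:ZS}) with
$(k,t,q)$ replaced by $(\zeta,\tau,F_\eps)$. Hence
\be
\partial_\tau|N_1|^2=-2\im\zeta\,|N_{21}|^2\,,\qquad
\partial_\tau|N_2|^2=2\im\zeta\,|N_{12}|^2\,.
\ee
Since $N_1\to(1,0)^T$ as $\tau\to-\infty$, the first relation gives $|N_1|\le1$
for $\im\zeta\ge0$. Eq.~(\ref{eq:N2}) then shows that $|N_2|\le C$ on
$|\zeta|=2$ at $\tau=0$. By the second relation, $\|N\|\le Ce^{2\tau}$ on that
circle for $\tau\ge0$.

In the domain $|\zeta|>2$, $\im\zeta>0$, the function $\ln\|N\|$ is subharmonic
and bounded, and it vanishes on the real part of the boundary. The harmonic
measure of the semicircle is $\frac2\pi\arg\frac{\zeta-2}{\zeta+2}=O(1/|\zeta|)$.
Therefore $\ln\|N\|\le C\tau/|\zeta|$ for $\tau\ge1$, which is the required
bound. The lower half-plane follows by symmetry.

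\section{Derivation of the elliptic wave}

We take $r=2\kappa$ and use the variable $\zeta$. All estimates are uniform for
$0<\alpha\le\alpha_0$. Eq.~(\ref{eq:alpha}) implies $\tau\alpha^2\asymp\Lambda$,
and this is the large parameter. We call the segments $\pm(i\alpha,i)$ the
bands and $(-i\alpha,i\alpha)$ the gap. Let
$R=\sqrt{(\zeta^2+1)(\zeta^2+\alpha^2)}$ be cut along the bands, with
$R\simeq\zeta^2$ at infinity. On the upper band $R_\pm=\mp i|R|$. Every step
made in the upper half-plane is accompanied by its mirror image.

\subsection*{Removing the growing exponential}

Outside $[-i,i]$ define $\varphi$ by
\be
\varphi'=-i\tau\,\frac{\zeta^2+\alpha^2}{R}\,,\qquad
\varphi=-i\tau\zeta+O(1/\zeta)\,.
\ee
It is imaginary on the real axis and real on the imaginary axis above $i$.
The integrals of $|\varphi'|$ over $(0,i\alpha)$ and $(i\alpha,i)$ are $\Lambda$
and $\Omega$, by eqs.~(\ref{eq:alpha}) and (\ref{eq:Theta}). Consequently
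$\varphi_++\varphi_-=2\Lambda$ on the upper band, while on the gap
\be
\varphi_\pm(iy)=\tau\int_0^y\sqrt{\frac{\alpha^2-y'^2}{1-y'^2}}\,dy'\pm i\Omega\,.
\label{eq:gap}
\ee
In the upper half-plane $\re\varphi$ increases with $\im\zeta$, so it is
non-negative. For $|\zeta|\ge2$ we have $|\varphi'+i\tau|\le\tau/5$.
Integrating from the real axis along a circle gives
\be
\re\varphi\ge\tfrac12\tau\im\zeta\,,\qquad |\zeta|\ge2\,.
\label{eq:far}
\ee

To absorb the factor $\sqrt{1-y}$ in $W$, let
$j(iy)=-\frac12\operatorname{sgn}y\,\ln(1-|y|)$ on the bands and $j=i\Theta_0$
on the gap, and set
\be
h_0=\frac{R(\zeta)}{2\pi i}\int_{-i}^{i}
\frac{j(\zeta')\,d\zeta'}{R_+(\zeta')(\zeta'-\zeta)}\,,\qquad
h=\tfrac12(\varphi+i\tau\zeta)+h_0\,.
\ee
Then $h_{0+}+h_{0-}=j$ on the bands and $h_{0+}-h_{0-}=i\Theta_0$ on the gap.
The function $j/R_+$ is even, and its integral vanishes by the definition of
$\Theta_0$. Hence $h=O(1/\zeta)$. The real part of $h_0$ is harmonic off the
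bands, vanishes on the real axis, equals $j/2$ on the bands and grows at most
logarithmically at $\pm i$. The maximum principle gives
\be
\re h_0=\frac14\ln\Big|\frac{\zeta+i}{\zeta-i}\Big|+O(1)\,.
\label{eq:h0}
\ee

The matrix $T=Me^{-h\sigma_3}$ also satisfies eq.~(\ref{eq:recon}). On the upper
half of the gap its jump is upper triangular, with diagonal
$e^{-i\Theta\sigma_3}$ and off-diagonal entry
$We^{h_++h_-}=O(e^{\re\varphi-\Lambda})$. On the upper band $We^{h_++h_-}=1$,
and the jump is
\be
\mat{-1/{\cal W}_+}{1}{0}{1/{\cal W}_-},\qquad
{\cal W}=i\eps\sqrt{-1-i\zeta}\;e^{\varphi+2h_0}\,,\qquad
{\cal W}_+{\cal W}_-=-1\,.
\ee

Draw a loop around the upper band. It leaves $i\alpha$ on both sides at
$60^\circ$ to the upward direction and is closed along $|\zeta|=3/2$. Inside the
loop we multiply $T$ on the right by
$\big(\begin{smallmatrix}1&0\\1/{\cal W}&1\end{smallmatrix}\big)$, and keep the
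name $T$. The jump on the band becomes $i\sigma_2$. A lower triangular jump
appears on the loop, with entry $\pm1/{\cal W}=O(e^{\Lambda-\re\varphi})$ by
eq.~(\ref{eq:h0}). Near $\zeta=i$ we have $T=O(|\zeta-i|^{-1/4})$.

For $\re\zeta>0$, $\im\zeta\ge\alpha$ and $|\zeta|\le2$,
\be
\frac{\partial\re\varphi}{\partial\re\zeta}
=\tau\im\sqrt{\frac{\zeta^2+\alpha^2}{\zeta^2+1}}
\ \ge\ c\,\tau\,\frac{\re\zeta\,\im\zeta}{|\zeta|}\,.
\ee
In addition, $\re\varphi=\Lambda$ on the band and $d\varphi/dy\ge\tau$ on the
imaginary axis above it. Fix a small disc $|\zeta-i\alpha|<c_0\alpha$. Outside
it, the entry on the loop is therefore $O(e^{-c\tau|\zeta|^2})$. By
eq.~(\ref{eq:gap}), the off-diagonal entry on the gap is $O(e^{-c\Lambda})$
there.

\subsection*{The outer solution}

We need a matrix $N^{\rm out}$, equal to $I$ at infinity, with the jumps
$i\sigma_2$ on the bands and $e^{-i\Theta\sigma_3}$ on the gap. Consider
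\be
f(x)=\frac{1-\alpha}{\dn\big(\frac12(1+\alpha)x,\,
2\sqrt\alpha/(1+\alpha)\big)}\,,\qquad
f'^2=\alpha^2-\tfrac14(1+\alpha^2-f^2)^2\,.
\ee
By Landen's transformation its period is $4\bK$. Let $\Phi(\zeta,x)$ solve
eq.~(\ref{eq:ZS}) with $(k,t,q)$ replaced by $(\zeta,x,f)$. Direct
differentiation shows that
\be
{\cal L}(x)=\zeta f\,\sigma_1-f'\sigma_2
+\big[\zeta^2+\tfrac12(1+\alpha^2-f^2)\big]\sigma_3
\ee
obeys ${\cal L}(x)=\Phi{\cal L}(0)\Phi^{-1}$. Moreover,
\be
{\cal L}(0)=R\,\gamma^{\sigma_2}\sigma_3\gamma^{-\sigma_2}\,,\qquad
\gamma=\Big[\frac{(\zeta-i)(\zeta+i\alpha)}{(\zeta+i)(\zeta-i\alpha)}\Big]^{1/4},
\ee
where $\gamma(\infty)=1$ and $\gamma_+=i\gamma_-$ on the bands.

Define $p$ by $p'=(\zeta^2+1-\bE/\bK)/R$ and $p=\zeta+O(1/\zeta)$. The integral
of $p'$ over $(0,i\alpha)$ vanishes, so $p_++p_-=0$ on the bands. On the gap,
Legendre's relation gives $p_+-p_-=-\pi/\bK$. Hence
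\be
N^{\rm out}=\Phi(\zeta,x)\,\gamma^{\sigma_2}e^{ixp\sigma_3/2}\,,\qquad
x=\frac{2\bK\Theta}{\pi}\ \ ({\rm mod}\ 4\bK)\,,\quad 0\le x<4\bK\,,
\ee
has the required jumps. Its columns are eigenvectors of ${\cal L}(x)$, and
${\cal L}/\zeta^2\to\sigma_3$. The argument of eq.~(\ref{eq:weyl}) then shows
that $N^{\rm out}\to I$ and that $-2\zeta N^{\rm out}_{12}\to f(x)$.

The variable $x$ is bounded, and so is $p$ for $|\zeta|\le2$, since
$1-\bE/\bK=O(\alpha^2)$. Thus $N^{\rm out}$ is uniformly bounded for
$|\zeta|\le2$, outside the discs around $\pm i\alpha$ and away from $\pm i$. By
the maximum principle it is also bounded for $|\zeta|\ge2$. At the four end
points it has at most inverse fourth-root singularities.

\subsection*{The points $\pm i\alpha$ and the error}

In the disc around $i\alpha$ put
\be
\tfrac43\xi^{3/2}=\Lambda\pm i\Omega-\varphi\,,\qquad
\hat h=h_0+\tfrac14\ln(1+i\zeta)\pm\tfrac i2\Omega\,,\qquad
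\phi=-\tfrac23\xi^{3/2}+\hat h\,,
\ee
with the upper sign for $\re\zeta<0$ and with $\xi>0$ on the gap. Rescaling
$\zeta$ by $\alpha$ shows that $\xi$ is a conformal variable if $c_0$ is small,
with $|\xi|^{3/2}\asymp\Lambda$ on the boundary. Inside the disc we let the
loop follow $\arg\xi=\pm2\pi/3$.

The jumps of $Te^{\phi\sigma_3}$ in the disc are constant. They are
$\big(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\big)$ on the gap,
$\big(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\big)$ on the two arms of the
loop (oriented away from $i\alpha$), and $i\sigma_2$ on the band. Up to
conjugation by $\sigma_3$, these are the jumps of the Airy model problem of
Ref.~\cite{DKMVZ}. That problem has a solution ${\cal A}(\xi)$, bounded near
$\xi=0$, with
\be
{\cal A}=\xi^{-\sigma_3/4}\,U\,[I+O(\xi^{-3/2})]\,e^{-\frac23\xi^{3/2}\sigma_3}
\qquad(\xi\to\infty)\,,
\ee
where $U$ is a constant unitary matrix. In the disc we replace $N^{\rm out}$ by
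\be
\big[N^{\rm out}e^{\hat h\sigma_3}U^{-1}\xi^{\sigma_3/4}\big]\,
{\cal A}(\xi)\,e^{-\phi\sigma_3}\,.
\ee
The bracket has no jumps and its singularity at $i\alpha$ is removable, so this
matrix has the same jumps as $T$ there. On the boundary of the disc it equals
$[I+O(1/\Lambda)]N^{\rm out}$, because $\re\hat h$ is bounded.

Let $Y$ be $T$ times the inverse of the resulting approximation. It has no
jumps on the bands or inside the discs, and its singularities at $\pm i$ are
removable. Its remaining jumps have the following sizes, with lengths measured
in $\zeta$.
\begin{itemize}
\item On the boundaries of the discs, $w=O(1/\Lambda)$ over a length
$O(\alpha)$.
\item On the loops and the gap outside the discs, $w=O(e^{-c\Lambda})$, with
$L^1$ norm $O(\alpha e^{-c\Lambda})$.
\item On the contours (b)--(e) of Section~\ref{sec:RH}, conjugation by
$e^{h\sigma_3}$ replaces $e^{ikt}$ by $e^{-\varphi-2h_0}$. This has unit
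modulus on the real axis and is $O(e^{-\tau\im\zeta/2})$ on the other contours,
by eqs.~(\ref{eq:far}) and (\ref{eq:h0}). Hence $w$ is $O(\eps)$ in both
$L^\infty$ and $L^1$.
\end{itemize}
Eq.~(\ref{eq:small}) now gives
$\bar q/\kappa=f(2\bK\Theta/\pi)+O(\alpha/\Lambda+\eps)$, which proves
eq.~(\ref{eq:main}).

\begin{thebibliography}{99}
\bibitem{Samuel} S.~Samuel, Phys.\ Rev.\ D {\bf 48} (1993) 1462.
\bibitem{Pantaleone} J.~Pantaleone, Phys.\ Rev.\ D {\bf 58} (1998) 073002.
\bibitem{Pastor} S.~Pastor, G.~G.~Raffelt and D.~V.~Semikoz, Phys.\ Rev.\ D
{\bf 65} (2002) 053011.
\bibitem{RT} G.~G.~Raffelt and I.~Tamborra, Phys.\ Rev.\ D {\bf 82} (2010)
125004 [arXiv:1006.0002].
\bibitem{AM} E.~Akhmedov and A.~Mirizzi, Nucl.\ Phys.\ B {\bf 908} (2016) 382
[arXiv:1601.07842].
\bibitem{YTA} E.~A.~Yuzbashyan, O.~Tsyplyatyev and B.~L.~Altshuler, Phys.\
Rev.\ Lett.\ {\bf 96} (2006) 097005.
\bibitem{FR} D.~F.~G.~Fiorillo and G.~G.~Raffelt, Phys.\ Rev.\ D {\bf 107}
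(2023) 043024 [arXiv:2301.09650].
\bibitem{ZS} V.~E.~Zakharov and A.~B.~Shabat, Sov.\ Phys.\ JETP {\bf 34}
(1972) 62.
\bibitem{DZ} P.~Deift and X.~Zhou, Ann.\ Math.\ {\bf 137} (1993) 295.
\bibitem{DKMVZ} P.~Deift, T.~Kriecherbauer, K.~T.-R.~McLaughlin, S.~Venakides
and X.~Zhou, Commun.\ Pure Appl.\ Math.\ {\bf 52} (1999) 1491.
\bibitem{David} G.~David, Ann.\ Sci.\ \'Ec.\ Norm.\ Sup\'er.\ {\bf 17} (1984)
157.
\bibitem{MMGD} R.~Majumder, D.~Mukherjee, S.~Gupta and B.~Dasgupta,
arXiv:2609.04441.
\bibitem{PBKY} Y.~Pehlivan, A.~B.~Balantekin, T.~Kajino and T.~Yoshida, Phys.\
Rev.\ D {\bf 84} (2011) 065008 [arXiv:1105.1182].
\bibitem{YDGF} E.~A.~Yuzbashyan, M.~Dzero, V.~Gurarie and M.~S.~Foster, Phys.\
Rev.\ A {\bf 91} (2015) 033628 [arXiv:1412.7165].
\bibitem{BL} R.~A.~Barankov and L.~S.~Levitov, Phys.\ Rev.\ Lett.\ {\bf 96}
(2006) 230403 [cond-mat/0603317].
\bibitem{YD} E.~A.~Yuzbashyan and M.~Dzero, Phys.\ Rev.\ Lett.\ {\bf 96} (2006)
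230404 [cond-mat/0603404].
\bibitem{VK} A.~F.~Volkov and Sh.~M.~Kogan, Sov.\ Phys.\ JETP {\bf 38} (1974)
1018.
\bibitem{DVZ} P.~Deift, S.~Venakides and X.~Zhou, Commun.\ Pure Appl.\ Math.\
{\bf 47} (1994) 199.
\bibitem{Khruslov} E.~Ya.~Khruslov, Math.\ USSR Sbornik {\bf 28} (1976) 229.
\bibitem{BM} M.~Bertola and A.~Minakov, Anal.\ Math.\ Phys.\ {\bf 9} (2019)
1761 [arXiv:1711.02362].
\bibitem{GGJMM} M.~Girotti, T.~Grava, R.~Jenkins, K.~T.-R.~McLaughlin and
A.~Minakov, Commun.\ Pure Appl.\ Math.\ {\bf 76} (2023) 3233
[arXiv:2205.02601].
\end{thebibliography}

\end{document}
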